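\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,latexsym,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[Finite dimensional socles]{Local cohomology modules with finite dimensional socles}
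\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the finiteness theorems of Huneke--Sharp and Lyubeznik as follows: If $T$ is any Noetherian local ring of dimension at most two and $R=T[[x_1,\dots,x_n]]$, then every local cohomology module $H^i_I(R)$ has a finite dimensional socle, and indeed finite Bass numbers at the maximal ideal. For smooth $T$-algebras this holds at every prime. The bound on $\dim T$ is sharp. We also show that a complete local domain in which Serre's dimension inequality fails has a local cohomology module with an infinite dimensional socle.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a Noetherian local ring $(R,\n)$. Huneke's third problem \cite{Hu} asks when a local cohomology module such as $H^i_I(R)$ is Artinian. Once the support is known, this amounts to deciding whether the {\it socle} $\Hom_R(R/\n,H^i_I(R))$ is finite dimensional. Two questions arise:

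\begin{itemize}
\item Over which rings are all of these socles finite dimensional?
\item What causes a socle to be infinite dimensional?
\end{itemize}

If $R$ is regular and either contains a field or is unramified, then all Bass numbers of $H^i_I(R)$ are finite (\cite{HS}, \cite{L1}, \cite{L3}). On the other hand, Hartshorne \cite{Ha} found that $H^2_{(x,y)}(R)$ has an infinite dimensional socle for $R=k[[u,v,x,y]]/(ux+vy)$. Marley and Vassilev \cite{MV} extended this to hypersurfaces whose coefficients form a system of parameters, and related examples appear in \cite{HM} and \cite{HeS}. Recently Ma \cite{Ma}, and independently W.~Zhang, used Hartshorne's example to obtain an infinite dimensional socle over a ramified regular local ring, disproving a conjecture of Huneke.

Few positive results are known for singular or ramified rings. N\'u\~nez-Betancourt treated direct summands of suitable module-finite extensions \cite{N1}. He also treated polynomial and power series rings over a ring $T$ which has dimension zero or is Cohen--Macaulay of dimension one \cite{N2}. After \cite[Proposition 4.7]{N2} he singles out dimension two as the remaining case and notes its bearing on ramified regular rings. We settle this case, with no assumption on the singularities or the characteristic of $T$:

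\begin{thm}\label{mainthm}
Let $T$ be a Noetherian ring of dimension at most two and $M$ a finitely generated $T$-module. The following hold for all $i$ and all ideals $I$ of $R$.
\begin{enumerate}[(a)]
\item If $R$ is a smooth $T$-algebra, for instance $T[x_1,\dots,x_n]$, then all Bass numbers of $H^i_I(M\otimes_TR)$ are finite.
\item If $(T,\m)$ is local and $R=T[[x_1,\dots,x_n]]$, then $H^i_I(M\otimes_TR)$ has finite Bass numbers at every prime containing $\m$. In particular, its socle is finite dimensional.
\item If $T$ is a regular local ring and $R=T[[x_1,\dots,x_n]]$, then all Bass numbers of $H^i_I(R)$ are finite.
\end{enumerate}
\end{thm}

Thus, over the rings in (b), $H^i_I(R)$ is Artinian exactly when it is supported at the maximal ideal. Hartshorne's ring shows that (a) and (b) fail in dimension three. Ma's ring is $T[[x_1,\dots,x_6]]$ with $T$ regular of dimension four, so (c) fails in dimension four. Our methods do not decide (c) in dimension three.

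\begin{ex}{\rm
All local cohomology modules of the following rings have finite dimensional socles.
\begin{enumerate}[(a)]
\item $k[[u,v,w,x_1,\dots,x_n]]/(f)$, where $k$ is a field and $f\in k[[u,v,w]]$ is any nonunit. So an example like Hartshorne's requires an equation involving four variables, whatever the ideal and the dimension of the ring.
\item The ramified regular local ring $\mathbb Z_p[[u,v,x_1,\dots,x_n]]/(p-f)$, where $f\in(u,v)^2\,\mathbb Z_p[[u,v]]$. The case $f=uv$ is the ring proposed in \cite{N2}.
\end{enumerate}}
\end{ex}

Our second result concerns the second question. Hartshorne's three-dimensional hypersurface contains two planes which meet only at the origin. By a theorem of Serre \cite{Se} this cannot happen in a regular ring. We show that such an intersection is by itself enough to produce an infinite dimensional socle:

\begin{thm}\label{serrethm}
Let $R$ be a complete local domain such that $H^i_I(R)$ has a finite dimensional socle for all $i$ and $I$. Then
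$$\hgt(I+J)\le \hgt I+\hgt J$$
for all proper ideals $I$ and $J$ of $R$.
\end{thm}

A more precise form, Theorem \ref{serreresult}, contains the theorem of Marley and Vassilev.

The use of $T$-linear differential operators in the proof of Theorem \ref{mainthm} comes from \cite{L3} and \cite{N2}. So does the device of following the kernel and cokernel of a parameter through the \v Cech complex \cite[Lemma 3.5]{N2}. These suffice in dimension one. In dimension two we must control arbitrary subquotients of $D$-modules over a curve, which is done in Lemma \ref{keylemma}. We do this by reducing lattices, in analogy with nearby cycles. In characteristic zero the argument is a familiar one with characteristic varieties. In characteristic $p$ it rests on Frobenius descent, as used in \cite{Bl} and \cite{ABL}, and on Lang's theorem.

Apart from rings of operators, all rings are commutative with identity. We write $X[a]$ for the kernel of multiplication by $a$ on a module $X$. Our general references are \cite{Mat} and \cite{BS}.

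\section{The Main Result}

Call a module $X$ over a Noetherian local ring $(R,\n)$ {\it Bass finite} if $\Ext^j_R(R/\n,X)$ is finite dimensional for all $j$. We will deduce Theorem \ref{mainthm} from the following local statement:

\begin{thm}\label{mainresult}
Let $(T,\m)\to(R,\n)$ be a flat local homomorphism of Noetherian local rings such that $\dim T\le2$ and $R/\m R$ is regular. Assume that $R/\n$ is separable over $T/\m$, or that $R$ is a localization of a smooth $T$-algebra. Then $H^i_I(M\otimes_TR)$ is Bass finite for every finitely generated $T$-module $M$, every ideal $I$ of $R$, and every $i$.
\end{thm}

\begin{rmk}{\rm
\begin{enumerate}[(a)]
\item The separability hypothesis is automatic when $T/\m$ is perfect.
\item It is enough to assume $\dim M\le 2$, since one may replace $T$ by $T/\operatorname{ann}M$.
\end{enumerate}}
\end{rmk}

The proof takes several lemmas. The first two are standard.

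\begin{lem}\label{koszul}
Let $(R,\n)$ be a Noetherian local ring, $X$ an $R$-module, and $\mathbf y$ a finite sequence generating an $\n$-primary ideal. Each of the following is equivalent to $X$ being Bass finite:
\begin{enumerate}[(a)]
\item the Koszul homology $H_*(\mathbf y;X)$ has finite length;
\item $H^j_\n(X)$ is Artinian for all $j$;
\item $X\otimes_RR'$ is Bass finite over $R'$, where $R\to R'$ is a given flat local homomorphism of Noetherian local rings.
\end{enumerate}
\end{lem}

{\it Proof:} By \cite[Theorem 2.1]{Me}, finite generation of all $\Ext^j_R(R/(\mathbf y),X)$, of all $\Tor^R_j(R/(\mathbf y),X)$, and of $H_*(\mathbf y;X)$ are equivalent conditions. The first depends only on the radical of $(\mathbf y)$ by \cite[Proposition 1]{DM}. This gives (a). It also gives (c), because
$$\Tor_j^{R'}(R'/\n',X\otimes_RR')\cong\Tor_j^R(R/\n,X)\otimes_{R/\n}R'/\n'.$$
If $X$ is Bass finite then $\Gamma_\n$ takes its minimal injective resolution to a complex of Artinian modules, so (b) holds. For the converse use the spectral sequence $\Ext^a_R(R/\n,H^b_\n(X))\Rightarrow\Ext_R^{a+b}(R/\n,X)$.
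\qed

\begin{lem}\label{reduction}
It suffices to prove Theorem \ref{mainresult} when $T$ is complete, $T/\m$ is algebraically closed, and $R=T[[x_1,\dots,x_n]]$.
\end{lem}

{\it Proof:} By Lemma \ref{koszul}(c) we may replace $R$ by a flat local extension. For any extension field of $T/\m$ there is a complete flat local $T$-algebra $T_1$ with that residue field and with maximal ideal $\m T_1$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. Note that $\dim T_1=\dim T$. Take the residue field to be $R/\n$.

If $R$ is a localization of the smooth algebra $R_0$, replace $T$ by $T_1$, $M$ by $M\otimes_TT_1$, and $R$ by the localization of $R_0\otimes_TT_1$ at the kernel of the map onto $R/\n$. So we may assume the residue field extension is separable. Then $T_1$ is formally smooth over $T$ \cite[Theorems 26.9 and 28.9]{Mat}, so $T_1\to R/\n$ lifts to a $T$-algebra map $T_1\to\hat R$. Send $x_1,\dots,x_n$ to lifts of a regular system of parameters of $R/\m R$. The resulting surjection $T_1[[x_1,\dots,x_n]]\to\hat R$ is an isomorphism modulo $\m$, hence an isomorphism since $\hat R$ is flat over $T$. A second extension of the same kind makes the residue field of $T_1$ algebraically closed.
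\qed
\medskip

We now fix some notation. For a ring $C$, let $D(C)$ be the ring of operators on $C[[x_1,\dots,x_n]]$ generated by the multiplications and the divided powers $\frac1{j!}\frac{\partial^j}{\partial x_i^j}$. Let $k$ be an algebraically closed field and set
$$V=k[[t]],\quad K=V[1/t],\quad S=k[[x_1,\dots,x_n]],\quad A=S[[t]],\quad B=A[1/t].$$
Put $D=D(V)$ and $D_0=D(k)=D/tD$. We emphasize that $t$ is central in $D$.

Call a $D_0$-module {\it good} if it has finite length and its composition factors are Bass finite over $S$. Call a $D$-module {\it tame} if each of its subquotients killed by $t$ is good. Both classes are closed under submodules, quotients and extensions. Our aim is to show that $A_f$ is tame for all $f\in A$.

A {\it lattice} in a $D[1/t]$-module $N$ is a finitely generated $D$-submodule $L$ with $L[1/t]=N$.

\begin{lem}\label{lattice}
Let $L$ be a lattice in $N$ such that $L/tL$ has finite length.
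\begin{enumerate}[(a)]
\item For every lattice $L'$ in $N$, the module $L'/tL'$ has finite length and the same composition factors as $L/tL$, counted with multiplicity.
\item If $L/tL$ is good and $N$ is a finite direct sum of simple $D[1/t]$-modules, then $N$ is tame.
\end{enumerate}
\end{lem}

{\it Proof:} For (a) we may assume $t^cL\subseteq L'\subseteq L$. Then $C=L/L'$ has finite length, so $C[t]$ and $C/tC$ have the same composition factors. Now use the exact sequence
$$0\to C[t]\to L'/tL'\to L/tL\to C/tC\to0.$$

For (b), let $X$ be a subquotient of $N$ killed by $t$. A finitely generated submodule of $X$ is a quotient of $L'/tL'$ for some finitely generated $L'\subseteq N$. Choose a complement of $L'[1/t]$ in $N$ and a lattice $L''$ in it. Then $L'\oplus L''$ is a lattice in $N$. By (a), every finitely generated submodule of $X$ is good and has length at most that of $L/tL$. Hence $X$ is good.
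\qed

\begin{lem}\label{charzero}
Suppose $\chr k=0$ and $f\in A$. Then $B_f$ has finite length over $D[1/t]$, and $L/tL$ is good for every lattice $L$ in a composition factor of $B_f$.
\end{lem}

{\it Proof:} The $K$-algebra $B$ is regular, and its maximal ideals have height $n$ and residue fields algebraic over $K$ (see the proof of \cite[Corollary 3.8]{N2}). It also carries the derivations $\partial/\partial x_i$. So the theory of \cite[\S1 and \S3.2]{MN} applies and shows that $B_f$ is holonomic over $D[1/t]$. In particular, $B_f$ has finite length, and each subquotient $N$ satisfies $\Ext^j_{D[1/t]}(N,D[1/t])=0$ for $j<n$.

Filter $D$ by order, so that $\operatorname{gr}D=A[\xi_1,\dots,\xi_n]$. For a finitely generated $D$-module $X$, let $j(X)$ be the least $j$ with $\Ext^j_D(X,D)\ne0$. Since $\operatorname{gr}D$ is regular, $j(X)$ is the codimension of the characteristic variety $\Ch(X)$ in $\Spec\operatorname{gr}D$ \cite[Appendix IV, Theorem 4.15]{Bj}. For $c\ge1$ we have an exact sequence
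$$0\to L\xrightarrow{t^c}L\to L/t^cL\to0.$$
By additivity of multiplicities, $\Ch(L/t^cL)$ is a subset of $\Ch(L)$ containing none of its components. Thus $j(L/t^cL)>j(L)$.

Suppose $j=j(L)<n$. Then the finitely generated module $\Ext^j_D(L,D)$ vanishes after inverting $t$, so it is killed by some $t^c$. It is therefore a quotient of $\Ext^j_D(L/t^cL,D)=0$, a contradiction. Hence $j(L/tL)\ge n+1$, and $\Ch(L/tL)$ has codimension at least $n$ in $\Spec S[\xi_1,\dots,\xi_n]$. This says that $L/tL$ is holonomic over $D_0$. Holonomic modules have finite length, holonomic composition factors, and finite Bass numbers \cite[2.2 and Theorem 2.4]{L1}, so $L/tL$ is good.
\qed
\medskip

In the next four lemmas $\chr k=p>0$. We recall the facts we need about $F$-modules. Over a regular ring the Frobenius functor $F^*$ is exact and faithful. An {\it $F$-module} is a module $N$ with an isomorphism $F^*N\cong N$. For a submodule $G\subseteq N$, let $F(G)$ denote the image of $F^*G$ in $N$, so that $G$ is an $F$-submodule when $F(G)=G$. One calls $N$ {\it $F$-finite} if it has a {\it root}, that is, a finitely generated submodule $G$ with $G\subseteq F(G)$ and $N=\bigcup_eF^e(G)$.

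\begin{enumerate}
\item[(F1)] The localization of a regular ring at one element is $F$-finite. The class of $F$-finite modules is closed under $F$-submodules, quotients by $F$-submodules, and base change to regular rings. Such modules have finite Bass numbers. Over a regular ring finitely generated over a regular local ring, they have finite length as $F$-modules. See \cite[\S2 and Theorem 3.2]{L2}.
\item[(F2)] Let $C$ be regular and module-finite over $C^p$. Then $F^{e*}$ is an equivalence from $C$-modules to $\End_{C^{p^e}}(C)$-modules, and $F^*$ is an autoequivalence of modules over the ring $\bigcup_e\End_{C^{p^e}}(C)$ of differential operators. A simple $F$-finite $F$-module is a finite direct sum of simple modules over this ring. See \cite[Theorem 5.6]{L2} and \cite[\S3]{Bl}.
\item[(F3)] Let $Z$ be a module over a regular local ring with regular parameters $z_1,\dots,z_h$. If $\{w_j\}$ is a basis of $\soc Z$, then the elements $(z_1\cdots z_h)^{p^e-1}\otimes w_j$ form a basis of $\soc F^{e*}Z$. Indeed, by flatness the annihilator of $(z_1^{p^e},\dots,z_h^{p^e})$ in $F^{e*}Z$ is $F^{e*}(\soc Z)$.
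\end{enumerate}

By (F1) and (F2), an $F$-finite module over $S_\q$, where $\q\in\Spec S$, has finite length over $(D_0)_\q$, and its composition factors have finite Bass numbers. In particular, $F$-finite $S$-modules are good.

We also need a relative form of (F2). The Frobenius map of $A$ is the composite of the commuting maps
$$\rho\Big(\sum s_jt^j\Big)=\sum s_j^pt^j,\qquad \sigma\Big(\sum s_jt^j\Big)=\sum s_jt^{pj}\qquad(s_j\in S).$$
The functor $\sigma^*$ is base change along a finite free extension of $V$. On underlying $S$-modules, $\rho^*$ is the Frobenius functor $F_S^*$ of $S$. The ring $D$ is the union of the matrix rings $D^{(e)}=\End_{\rho^e(A)}(A)$. By Morita theory, $\rho^{e*}$ is an equivalence from $A$-modules to $D^{(e)}$-modules, and $\rho^*$ is an autoequivalence of $D$-modules. Hence every $F$-module $N$ over $A$ is a $D$-module, and
\begin{equation}\label{FD}
F(DG)=D\,F(G)\qquad\text{for every $A$-submodule }G\subseteq N.
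\end{equation}

\begin{lem}\label{semisimple}
A simple $F$-finite $F$-module $N$ over $B$ is a finite direct sum of simple $D[1/t]$-modules.
\end{lem}

{\it Proof:} Let $K'$ be the perfect closure of $K$ and $B'=B\otimes_KK'$. We show by induction on $n$ that $B'$ is Noetherian. Let $0\ne g\in B'$. Up to a unit, $g$ lies in some $k[[t^{1/p^e},x_1,\dots,x_n]]$ and is not divisible by $t^{1/p^e}$. After a $k$-linear change of the $x_i$, Weierstrass preparation shows that $B'/gB'$ is module-finite over the analogous ring in $n-1$ variables. So $B'/gB'$ is Noetherian for all $g\ne0$, and therefore $B'$ is Noetherian. The monomials in the $x_i$ with exponents less than $p$ form a basis of $B'$ over $(B')^p$. Hence $B'$ is regular by Kunz's theorem, and its ring of differential operators is $D'=D[1/t]\otimes_KK'$.

Next, $N'=N\otimes_KK'$ is a simple $F$-module. To see this, let $G'$ be a root of a nonzero $F$-submodule $N''$. For large $e$ the root $F^e(G')$ is extended from a submodule $G$ of $N$, and $G\subseteq F(G)$ by faithful flatness. The nonzero $F$-submodule $\bigcup_jF^j(G)$ must be $N$, so $N''=N'$.

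By (F2), $N'$ is semisimple of finite length over $D'$. So $N$ has finite length over $D[1/t]$. If $N_1\subseteq N$ is a submodule, there is a $D'$-linear retraction $N'\to N_1\otimes_KK'$. Restricting it to $N$ and composing with a $K$-linear retraction $K'\to K$ gives a retraction $N\to N_1$. Thus $N$ is semisimple.
\qed
\medskip

Now let $N$ be an $F$-finite $F$-module over $A$ on which $t$ acts bijectively and which is finitely generated over $D[1/t]$. For $\q\in\Spec S$, the subscript $\q$ denotes localization at $S\setminus\q$. Define
$$\Omega(N)=\{\q\in\Spec S\mid F(L')_\q=L'_\q\text{ for some lattice }L'\text{ in }N\}.$$
By (F1) there is a smallest $F$-submodule $\LL$ of $N$ with $\LL[1/t]=N$. Let $G$ be a root of $\LL$ and put $L=DG$. By \eqref{FD}, the $F^e(L)$ form an ascending chain of finitely generated $D$-modules with union $\LL$.

\begin{lem}\label{open}
The module $L$ is a lattice in $N$. A prime $\q$ lies in $\Omega(N)$ if and only if $F(L)_\q=L_\q$, and in that case $L_\q=\LL_\q$. The set $\Omega(N)$ is open.
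\end{lem}

{\it Proof:} Since $N$ is finitely generated, $F^e(L)[1/t]=N=F^e(N)$ for some $e$. Hence $L[1/t]=N$.

Suppose $F(L')_\q=L'_\q$ for a lattice $L'$. The preimage of $L'_\q$ in $N$ is an $F$-submodule containing $L'$, so $\LL_\q\subseteq L'_\q$. The $F$-module $X=L'_\q/\LL_\q$ is killed by a power of $t$. If it were nonzero, then $X\cong\sigma^{e*}\rho^{e*}X$ would contain a copy of $V/(t^{p^e})$ for every $e$. Thus $X=0$, and $\LL_\q$ is finitely generated over $D_\q$. It follows that $F^e(L)_\q=\LL_\q=F^e(\LL)_\q$ for some $e$, whence $L_\q=\LL_\q=F(L)_\q$.

So $\Omega(N)$ is the complement of the support of $F(L)/L$. This support is closed, because $F(L)/L$ is finitely generated over $D$.
\qed

\begin{lem}\label{length}
Let $\q$ be minimal among the primes of $S$ outside $\Omega(N)$. Then $(L/tL)_\q$ has finite length over $(D_0)_\q$, and each of its composition factors has endomorphism ring $k$.
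\end{lem}

{\it Proof:} We localize at $\q$ and drop the subscript. Let $s\in\q$. The support of $F(L)/L$ is now $\{\q\}$, so $s^bF(G)\subseteq D^{(r)}G$ for some $b$ and $r$. Choose a multiple $a$ of $p^r$ with $a\ge b$. Then $s^a$ is central in $D^{(r)}$, and
$$F(s^aG)=s^{pa}F(G)\subseteq s^aD^{(r)}G=D^{(r)}s^aG.$$
By \eqref{FD}, $F(Ds^aG)\subseteq Ds^aG$. Hence $F^e(s^aG)\subseteq L$ for all $e$. Applying this to generators of $\q$, we find a $\q$-primary ideal $\mathfrak a$ of $S$ such that
$$F^e(\mathfrak aG)\subseteq L\qquad\text{for all }e.$$

The image of $F^e(G)$ in $\LL/L$ is therefore a $D^{(e)}$-module quotient of $\rho^{e*}\sigma^{e*}(G/\mathfrak aG)$. So it has the form $\rho^{e*}Q_e$, where $Q_e$ is a quotient of $\sigma^{e*}(G/\mathfrak aG)$. If $G$ has $\mu$ generators over $A$, then so does $Q_e$. Moreover $Q_e$ is killed by a power of $t$, and by $\mathfrak a$ since $\sigma$ is $S$-linear. Writing $\lambda$ for length over $S$, we obtain
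$$\lambda(Q_e[t])=\lambda(Q_e/tQ_e)\le c,\qquad\text{where }c=\mu\,\lambda(S/\mathfrak a).$$
Thus $Y=(\LL/L)[t]$ is the ascending union of the modules $F_S^{e*}(Q_e[t])$, and the $e$th of these has length at most $c$ over $D^{(e)}$. A finite strict chain of $D_0$-submodules of $Y$ stays strict when intersected with the $e$th module for large $e$. So $Y$ has length at most $c$. Likewise, each subquotient of $Y$ is an ascending union of modules $F_S^{e*}Q$ with $\lambda(Q)\le c$, so its socle has dimension at most $c$ by (F3).

There is an exact sequence $0\to Y\to L/tL\to\LL/t\LL$, and $\LL/t\LL$ is $F$-finite over $S$. Hence $L/tL$ has finite length. Furthermore, each composition factor $X$ has an associated prime $\rr$ such that $\soc X_\rr$ is finite dimensional over the residue field $\kappa$ of $\rr$.

Let $\phi$ be an endomorphism of $X$. By (F2), for each $e$ the map $\phi_\rr$ is obtained by applying $F^{e*}$ to an endomorphism of some $S_\rr$-module. By (F3), the characteristic polynomial of $\phi$ on $\soc X_\rr$ has coefficients in the field $\kappa_0=\bigcap_e\kappa^{p^e}$. Now $\kappa$ is the fraction field of a complete normal local domain $C$ with coefficient field $k$. Every discrete valuation of $\kappa$ is trivial on $\kappa_0$, so $k\subseteq\kappa_0\subseteq C$, and therefore $\kappa_0=k$. Thus $\phi$ has an eigenvalue $\alpha\in k$ on $\soc X_\rr$. Since $X$ is simple and $\phi-\alpha$ is not an automorphism, $\phi=\alpha$.
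\qed
\medskip

By a {\it base change} we mean replacing $V$ by its integral closure $V'\cong k[[t']]$ in a finite extension of $K$, and $N$ by $N\otimes_VV'$. This leaves $S$ unchanged and preserves the hypotheses on $N$. A lattice $L'$ gives a lattice $L'\otimes_VV'$ whose reduction modulo $t'$ is again $L'/tL'$. Clearly $\Omega(N)\subseteq\Omega(N\otimes_VV')$.

\begin{lem}\label{basechange}
After a base change, $\Omega(N)=\Spec S$.
\end{lem}

{\it Proof:} As $\Spec S$ is Noetherian, we may assume that no base change enlarges the open set $\Omega(N)$. Suppose it is proper, and let $\q$ be as in Lemma \ref{length}. Again we localize at $\q$ and drop the subscript.

Let $X_1,\dots,X_h$ be the distinct composition factors of $L/tL$. The lattice $F(L)$ has reduction $F_S^*(L/tL)$. By Lemma \ref{lattice}(a), whose proof is unaffected by localization, the equivalence $F_S^*$ permutes the $X_j$ up to isomorphism. Let $E$ be the injective hull of $\bigoplus_jX_j$ as a $D_0$-module, and fix a $D_0$-linear isomorphism $F_S^*E\cong E$. The $D$-module $\EE=E\otimes_kK/V$ then has a $D$-linear isomorphism $F^*\EE\cong\EE$. For a $t$-power torsion $D$-module $Z$, taking the coefficient of $t^{-1}$ identifies $\Hom_D(Z,\EE)$ with $\Hom_{D_0}(Z,E)$.

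For a lattice $L'$ put $(L')^\perp=\Hom_D(N/L',\EE)$. This is a $V$-submodule of the $K$-vector space $\Hom_D(N,\EE)$. Its $K$-span $W$ does not depend on $L'$. Since $E$ is injective,
$$L^\perp/t^jL^\perp=\Hom_{D_0}(t^{-j}L/L,E).$$
So $L^\perp$ is $t$-adically complete. Since $\Hom_{D_0}(X_j,E)=k$ by Lemma \ref{length}, the space $L^\perp/tL^\perp$ is finite dimensional. Hence $L^\perp$ is finitely generated over $V$, and $\dim_KW<\infty$.

For $\phi\in W$ let $\Phi(\phi)$ be the composite
$$N\cong F^*N\xrightarrow{F^*\phi}F^*\EE\cong\EE.$$
Then $\Phi$ is additive and $\Phi(a\phi)=a^p\Phi(\phi)$ for $a\in K$. Because $\rho^*$ is an equivalence and $\sigma^*$ is a finite free base change, $\Phi(L^\perp)$ generates $F(L)^\perp$ over $V$. Thus $\Phi(W)$ spans $W$. By Lang's theorem \cite[Proposition 4.1.1]{Ka}, such a space acquires a basis of $\Phi$-fixed vectors over a finite extension of $K$. The construction of $W$ and $\Phi$ from a lattice commutes with base change. So, replacing $N$ and $L$ by their base changes, we may assume that $W$ has a basis $\phi_1,\dots,\phi_r$ fixed by $\Phi$.

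The $\phi_i$ are maps of $F$-modules, so $\Lambda=\bigcap_i\ker\phi_i$ satisfies $F(\Lambda)=\Lambda$. Choose $c$ such that $t^c\phi_i\in L^\perp$ for all $i$ and $t^cL^\perp\subseteq\sum_iV\phi_i$. Then $t^cL\subseteq\Lambda$, and $L^\perp$ vanishes on $t^c\Lambda$. A nonzero element of $N/L$ generates a $D_0$-module which maps onto some $X_j$, so it is not killed by all of $L^\perp$. Therefore
$$t^cL\subseteq\Lambda\subseteq t^{-c}L.$$
It follows that $\Lambda/t^cL$ has finite length, so $\Lambda$ is the localization of a lattice. We have shown that $\q\in\Omega(N)$ after a base change, a contradiction.
\qed
\medskip

We can now prove the statement we need, in any characteristic.

\begin{lem}\label{keylemma}
For every $f\in A$ the $D$-module $A_f$ is tame.
\end{lem}

{\it Proof:} It suffices to show that $B_f$ is tame. If $\chr k=0$, apply Lemmas \ref{charzero} and \ref{lattice}(b). If $\chr k=p$, then $B_f$ has finite length as an $F$-module over $B$. Let $N$ be a composition factor. It is $F$-finite over $A$, being a subquotient of $A_{tf}$. By Lemma \ref{semisimple} it is a finite direct sum of simple $D[1/t]$-modules. By Lemmas \ref{basechange} and \ref{open}, after a base change $\LL$ is a lattice. Its reduction is $F$-finite over $S$, hence good. Base change does not alter the reduction of a lattice, so by Lemma \ref{lattice}(a) every lattice in the original $N$ has good reduction. Thus $N$ is tame by Lemma \ref{lattice}(b).
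\qed
\medskip

{\it Proof of Theorem \ref{mainresult}:} By Lemma \ref{reduction}, assume that $T$ is complete with algebraically closed residue field $k$ and that $R=T[[x_1,\dots,x_n]]$.

We first choose $g\in\m$ such that $\dim T/gT\le1$ and $T/\p$ contains a field for every prime $\p$ containing $g$. If $\dim T=0$ take $g=0$. Otherwise, if $\chr k=0$, take any $g\in\m$ outside the minimal primes. If $\chr k=p$, choose $g_0\in\m$ lying in exactly those minimal primes which do not contain $p$, and put $g=p+g_0$. Then $g$ lies in no minimal prime, and every prime containing $g$ contains $p$. Finally, choose $t\in\m$ so that $(g,t)$ is $\m$-primary.

Let $\mathcal C$ be the class of $D(T)$-modules having a finite filtration by subquotients of modules $(R/\p R)_f$, where $\p$ is a prime of $T$ containing $g$ and $f\in R$. It is closed under submodules, quotients and extensions. We claim that
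\begin{equation}\label{claim}
\text{if $X\in\mathcal C$ and $tX=0$, then $H_*(x_1,\dots,x_n;X)$ has finite length.}
\end{equation}
We may assume $X$ is a subquotient of a nonzero module $(R/\p R)_f$. If $\p=\m$, this module is a quotient of $A_f$. If $\p\ne\m$, then $T/\p$ is finite and free over a subring $V=k[[t]]$. In that case $R/\p R=(T/\p)\otimes_VA$ is a domain, and the image of $f$ divides some nonzero $f_0\in A$. So $(R/\p R)_f$ is a $D$-submodule of a finite direct sum of copies of $A_{f_0}$. In both cases $X$ is good by Lemma \ref{keylemma}, and \eqref{claim} follows from Lemma \ref{koszul}(a).

Let $\mathcal W$ be the class of $D(T)$-modules $H$ such that $H[g]$ and $H/gH$ belong to $\mathcal C$. Prime filtrations of $M[g]$ and $M/gM$ show that $(M\otimes_TR)_f\in\mathcal W$ for all $f\in R$. Let $H'\to H''$ be a $D(T)$-linear map between members of $\mathcal W$, with image $H$. Then $H[g]\subseteq H''[g]$, and $H/gH$ is a quotient of $H'/gH'$. So $H\in\mathcal W$. By the snake lemma, the kernel and cokernel belong to $\mathcal W$ as well. Applying this to the \v Cech complex gives $H^i_I(M\otimes_TR)\in\mathcal W$.

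For $H\in\mathcal W$, the four modules $H_a(t;H_b(g;H))$ lie in $\mathcal C$ and are killed by $t$. By \eqref{claim} and the spectral sequences for iterated Koszul homology, $H_*(g,t,x_1,\dots,x_n;H)$ has finite length. So $H$ is Bass finite by Lemma \ref{koszul}(a).
\qed
\medskip

{\it Proof of Theorem \ref{mainthm}:} For (a), apply Theorem \ref{mainresult} to $T_{P\cap T}\to R_P$ for each prime $P$ of $R$.

For (b) and (c), take a flat extension $T\to T_1$ as in the proof of Lemma \ref{reduction}, with algebraically closed residue field. Then $R\to T_1[[x_1,\dots,x_n]]$ is faithfully flat, and $T_1$ is regular if $T$ is. By Lemma \ref{koszul}(c) we may assume $T=T_1$. Theorem \ref{mainresult} now applies to $T\to R_P$ for every prime $P$ containing $\m$. This proves (b).

In (c), the primes $P$ for which $R_P$ contains a field are covered by \cite{HS} and \cite{L1}. So assume that $T$ has mixed characteristic, $p\in P$, and $\m\not\subseteq P$. In the proof above we may take $g=p$, and then $t\notin P$. Since $H^i_I(R)\in\mathcal W$, by Lemma \ref{koszul}(a) it is enough to show that $X_P$ is Bass finite for $X\in\mathcal C$. We may assume that $X$ is a subquotient of $(R/\p R)_f$ with $\p=P\cap T$. By Lemma \ref{semisimple}, $X[1/t]$ has a finite filtration by direct summands of $F$-finite $B$-modules, so it has finite Bass numbers over $B$. As $R/\p R$ is module-finite over $A$, Lemma \ref{koszul}(a), applied to generators of $\p$ and lifts of generators of $(P/\p R)\cap A$, shows that $X_P$ is Bass finite.
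\qed

\section{The Dimension Inequality}

In this section $(R,\m)$ is a complete local domain of dimension $d$. Theorem \ref{serrethm} will follow from:

\begin{thm}\label{serreresult}
Let $I$ and $J$ be ideals such that $I+J$ is $\m$-primary, and suppose that $s=\dim R/J$ is greater than $\hgt I$. Then:
\begin{enumerate}[(a)]
\item $H^i_I(R)$ fails to be Bass finite for some $i\ge s$;
\item $H^i_{I'}(R)$ has an infinite dimensional socle for some $i$ and some ideal $I'\supseteq I$.
\end{enumerate}
\end{thm}

\begin{rmk}{\rm
\begin{enumerate}[(a)]
\item The theorem applies to the completed homogeneous coordinate ring of any projective variety $X$ containing disjoint subvarieties $Y$ and $Z$ with $\dim Y+\dim Z\ge\dim X$.
\item It also gives the main theorem of \cite{MV}. Let $T$ be local of dimension at least two, $I=(x_1,\dots,x_n)$, and $f\in T[\mathbf x]$ a form whose coefficients are a system of parameters for $T$. The module $H^n_I(T[\mathbf x]/(f))$ is supported only at the homogeneous maximal ideal \cite[Corollary 2.6]{MV}, so its socle is infinite dimensional unless it is Artinian. By flat base change and the right exactness of $H^n_I$, we may assume $T$ is a complete domain. We may also replace $(f)$ by one of its minimal primes $P$ contained in $\m_TT[\mathbf x]$. This prime is homogeneous, and $P\cap T=0$ because $\dim T\ge2$. The completion $R$ of $T[\mathbf x]/P$ is a domain in which $\hgt I=n-1$ and $\dim R/\m_TR=n$. Since $H^i_I(R)=0$ for $i>n$, part (a) shows that $H^n_I(R)$ is not Artinian.
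\end{enumerate}}
\end{rmk}

We need two lemmas. The first passes from socles to Bass numbers. Results of this kind for regular rings appear in \cite{MBN}.

\begin{lem}\label{socles}
If $H^i_{I'}(R)$ has a finite dimensional socle for all $i$ and all $I'\supseteq I$, then all of these modules are Bass finite.
\end{lem}

{\it Proof:} We show by induction on $j$ that $H^j_\m(H^i_{I'}(R))$ is Artinian for all $i$ and all $I'\supseteq I$. The case $j=0$ is the hypothesis. Let $j\ge1$ and write $H^i=H^i_{I'}(R)$. These modules are countably generated, so they have countably many associated primes. By countable prime avoidance \cite{SV}, there is a $y\in\m$ outside all of the nonmaximal ones. Then $H^0_{(y)}(H^i)=H^0_\m(H^i)$ for all $i$. Consequently $H^j_\m(H^i)\cong H^{j-1}_\m(H^1_{(y)}(H^i))$, and there is an exact sequence
$$0\to H^1_{(y)}(H^i)\to H^{i+1}_{I'+(y)}(R)\to H^0_\m(H^{i+1})\to0.$$
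The last term is Artinian, and the induction hypothesis applies to the middle term. So $H^j_\m(H^i)$ is Artinian. Now use Lemma \ref{koszul}(b).
\qed

\begin{lem}\label{surjective}
Let $I$ be a proper ideal, $r\ge\hgt I$, and $C=\tau^{\le r}\RG_I(R)$. Then the natural map $H^d_\m(C)\to H^d_\m(R)$ is surjective.
\end{lem}

{\it Proof:} The normalization $R'$ of $R$ is a module-finite local domain. Choose a prime $P$ of $R'$ containing $I$, of height $h=\hgt I$, and put $C'=\tau^{\le h}\RG_P(R')$. The localizations of $R'$ are analytically irreducible. So, for $i>h$, the vanishing theorems of Grothendieck and Hartshorne--Lichtenbaum show that $H^i_P(R')$ vanishes at all primes of height at most $i$. Its support therefore has dimension less than $d-i$, and $H^{d-i}_\m(H^i_P(R'))=0$. It follows that $H^d_\m(\tau^{>h}\RG_P(R'))=0$. Hence $H^d_\m(C')\to H^d_\m(R')$ is surjective.

A nonzero $R$-linear map $R'\to R$ has cokernel of dimension less than $d$, so it induces a surjection on $H^d_\m$. The composite $C'\to R'\to R$ factors through $C$, because the cohomology of $C'$ is $I$-torsion and lies in degrees at most $r$. The lemma follows.
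\qed
\medskip

{\it Proof of Theorem \ref{serreresult}:} Part (b) follows from (a) and Lemma \ref{socles}. To prove (a), suppose that $H^i_I(R)$ is Bass finite for all $i\ge s$. Put $C=\tau^{\le s-1}\RG_I(R)$ and consider the exact triangle
$$\RG_\m(C)\to\RG_\m(R)\to\RG_\m(\tau^{\ge s}\RG_I(R)).$$
By Lemma \ref{koszul}(b) the last two terms have Artinian cohomology, hence so does the first. Its Matlis dual $Y=\RG_\m(C)^\vee$ therefore has bounded, finitely generated cohomology.

Choose a prime $Q\supseteq J$ with $\dim R/Q=s$, so that $\hgt Q=d-s$. The cohomology of $R/Q\otimes^{\mathbf L}_RC$ is $(I+Q)$-torsion, hence $\m$-torsion. Thus
$$\mathbf R\!\Hom_R(R/Q,Y)\cong\big(R/Q\otimes^{\mathbf L}_R\RG_\m(C)\big)^\vee\cong\big(R/Q\otimes_R^{\mathbf L}C\big)^\vee.$$
As $C$ lies in degrees at most $s-1$, we get
\begin{equation}\label{vanish}
\Ext^{-s}_R(R/Q,Y)=0.
\end{equation}

On the other hand, by Lemma \ref{surjective} the module $H^{-d}(Y)$ contains the canonical module $H^d_\m(R)^\vee$. So it is nonzero at the generic point. We now use the argument of Bass's lemma. Let $\p\subsetneq\q$ be adjacent primes with $\Ext^j_R(R/\p,Y)_\p\ne0$, and take $y\in\q\setminus\p$. Since $\Ext^j_R(R/\p,Y)$ is finitely generated, multiplication by $y$ is not surjective on its localization at $\q$. Hence $\Ext^{j+1}_R(R/(\p,y),Y)_\q\ne0$. The module $(R/(\p,y))_\q$ has finite length, so $\Ext^{j+1}_R(R/\q,Y)_\q\ne0$. Starting with $j=-d$ and following a saturated chain of length $d-s$ from $(0)$ to $Q$, we find that $\Ext^{-s}_R(R/Q,Y)_Q\ne0$. This contradicts \eqref{vanish}.
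\qed
\medskip

{\it Proof of Theorem \ref{serrethm}:} Let $z_1,\dots,z_c$ be a system of parameters for $R/(I+J)$, so that $c=d-\hgt(I+J)$. Put $J'=J+(z_1,\dots,z_c)$. Then $I+J'$ is $\m$-primary, and Theorem \ref{serreresult}(b) gives
$$\hgt I\ge\dim R/J'\ge d-\hgt J-c=\hgt(I+J)-\hgt J.$$
\qed

\end{document}
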